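\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Oc}{\mathcal O}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\af}{\mathfrak a}
\newcommand{\cf}{\mathfrak c}
\newcommand{\df}{\mathfrak d}
\newcommand{\mf}{\mathfrak m}
\newcommand{\qf}{\mathfrak q}
\newcommand{\Sl}{\mathfrak{sl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}
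\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sheaves of liftable derivations]{A classification of the sheaves of liftable derivations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a quasi-projective variety over a perfect field of characteristic $p>0$. We determine which subsheaves of the tangent sheaf consist of the vector fields that lift along a generically \'etale morphism $X\to Y$, with no restriction on the singularities of $X$ or on the ramification. They are the coherent subsheaves of full rank that contain every derivation in the ring of differential operators they generate. For normal $Y$ we also determine which of these come from birational morphisms and which are stabilisers of ideals. We answer K\"allstr\"om's question whether the vector fields that lift to a blow-up are those that preserve an ideal with the same blow-up. In characteristic $p$ this always holds. In characteristic $0$ there is a blow-up of the affine plane whose liftable vector fields are not the stabiliser of any ideal.
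\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi:X\to Y$ be a generically \'etale morphism of varieties. Every vector field on $Y$ has a unique lift to a rational vector field on $X$. Those with a regular lift form the sheaf $T^\pi_Y\subset T_Y$ of \emph{liftable derivations}. For a nonzero ideal $J$ we write $T_Y(J)$ for the sheaf of derivations $\partial$ with $\partial(J)\subset J$. We ask which subsheaves of $T_Y$ are of the form $T^\pi_Y$, and, following K\"allstr\"om \cite{K}, when there is an ideal $J$ that defines the discriminant of $\pi$ and satisfies
\begin{equation}\tag{$*$}
T^\pi_Y=T_Y(J).
\end{equation}

In characteristic $p$ the sheaf $T^\pi_Y$ is stable under brackets and $p$-th powers. In view of Jacobson's Galois theory \cite{J} one might expect that there are no other constraints. This is true for reflexive subsheaves of full rank on a normal variety, but not in general. The right condition is the following. For a coherent subsheaf $\g\subset T_Y$ let $\Dc(\g)$ be the sheaf of rings of differential operators generated by $\Oc_Y$ and $\g$. Call $\g$ \emph{closed} if
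\[
T_Y\cap\Dc(\g)=\g .
\]

\begin{mainthm}\label{main}
Let $Y$ be a quasi-projective variety of positive dimension over a perfect field of characteristic $p>0$. Let $\g\subset T_Y$ be a coherent subsheaf of full rank, and put $Z=\supp T_Y/\g$.
\begin{enumerate}[label=$(R_{\arabic*})$]
\item\label{R1} There is a generically \'etale morphism $\pi:X\to Y$ with $\g=T^\pi_Y$ if and only if $\g$ is closed. One can take $\pi$ finite.
\item\label{R2} Let $Y$ be normal. There is a proper birational morphism $\pi:X\to Y$ with $\g=T^\pi_Y$ if and only if $\g$ is closed and $Z$ has codimension $\geq2$. One can take $\pi$ to be a blow-up.
\item\label{R3} Let $Y$ be normal. There is a nonzero coherent ideal $J$ with $\g=T_Y(J)$ if and only if $\g$ is closed and $\g_\eta=T_{Y,\eta}(\mf_\eta)$ at each point $\eta\in Z$ of height $1$. The zero set of $J$ can be any given proper closed subset containing $Z$.
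\end{enumerate}
\end{mainthm}

It follows that on a normal variety the existence of an ideal as in $(*)$ is decided in codimension one (Cor.~\ref{purity}). The singularities of $X$ and the ramification over points of higher codimension play no part.

The classical results on lifting assume that $X$ is normal and that the ramification is tame. Zariski \cite{Z} and Scheja and Storch \cite{SS} treated finite extensions, and Seidenberg \cite{S} treated the normalisation in characteristic $0$. K\"allstr\"om \cite{K} described $T^\pi_Y$ by valuations along the critical locus when $X$ is a Krull scheme and $\pi$ is tamely ramified. Blow-ups need not be normal, and for the blow-up of an ideal $I$ he obtained the bounds
\[
T_Y(\hat I)\subset T^\pi_Y\subset T_Y(\bar I).
\]
Here $\hat I$ is the Ratliff--Rush ideal \cite{RR} and $\bar I$ is the integral closure; the second inclusion requires a tame normalisation. He asked whether $(*)$ always holds for some $J$ with the same blow-up as $I$. The answer depends on the characteristic, and it is positive characteristic that behaves well.

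\begin{mainthm}\label{main2}
\begin{enumerate}[label=$(B_{\arabic*})$]
\item\label{B1} Let $Y/S$ be an integral Noetherian scheme of characteristic $p>0$, and let $\pi$ be the blow-up of a nonzero coherent fractional ideal $I$. For all sufficiently large multiples $n$ of $p$,
\[
T^\pi_{Y/S}=T_{Y/S}(\widehat{I^p})=T_{Y/S}(I^n).
\]
\item\label{B2} Let $k$ be a field of characteristic $0$ and $Y=\Spec k[x,y]$. There is an $(x,y)$-primary ideal whose blow-up $\pi$ satisfies $T^\pi_Y\neq T_Y(J)$ for every nonzero coherent fractional ideal $J$.
\end{enumerate}
\end{mainthm}

The paper ends with three examples. One of them completes a computation left open in \cite{K}.

The proofs are elementary, and they borrow several ideas. That $p$-th powers are constants for all derivations is the basis of the canonical connection on a Frobenius pull-back \cite[\S5]{Katz}. We use these constants to place many copies of $\Oc_Y$ inside a function field. We then recover $\g$ as the stabiliser of a submodule, as in Chevalley's theorem on subgroups of algebraic groups. Non-normal varieties have been used to carry or prescribe infinitesimal symmetries by Brion \cite{Br2} and Bragg \cite{Bragg}. Theorem~\ref{main2} is modelled on the failure of linearisation of line bundles on singular cubic curves; see \cite{Br1}.

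The results have two limitations. We have no classification in characteristic $0$, where \ref{B2} shows that the conclusions of Theorem~\ref{main} cannot all hold. Also, the varieties $X$ that we construct are in general not normal, and we do not determine which sheaves come from normal or smooth $X$.

\bigskip
\emph{Standard notions.} A variety is an integral separated scheme of finite type over a field $k$, and $T_Y$ is its sheaf of $k$-linear derivations. The function field of $Y$ is denoted by $K$ and is also regarded as a constant sheaf. A morphism of varieties $\pi:X\to Y$ is generically \'etale if it is dominant and the function field $L$ of $X$ is finite and separable over $K$. A section of $T_Y$ over $U$ is liftable if its extension to $L$ preserves $\Oc_{X,x}$ for each $x\in\pi^{-1}(U)$. A subsheaf $\g\subset T_Y$ has full rank if $T_Y/\g$ is torsion. It is \emph{restricted} if it is stable under brackets and $p$-th powers. The reduced ideal of a closed set $W$ is $I_W$. If $q$ is a power of $p$, then $I^{[q]}$ is the ideal generated by the $q$-th powers of the sections of $I$.

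\section{Differential operators and closed sheaves of derivations}\label{sec1}

In Sections~\ref{sec1} and~\ref{sec2}, $Y$ is a quasi-projective variety of dimension $d\geq1$ over a perfect field of characteristic $p>0$. Put $r=p^d=[K:K^p]$ and fix a basis $b_1,\dots,b_r$ of $K$ over $K^p$.

\subsection{Operators that are linear over the $p$-th powers}

The sheaf $\Oc_Y$ is coherent over its subring $\Oc_Y^p$. Hence
\[
\Ec=\mathcal End_{\Oc_Y^p}(\Oc_Y)\subset\End_{K^p}(K)
\]
is a sheaf of rings which is coherent as a left $\Oc_Y$-module. It contains $\Oc_Y$ and $T_Y$, and $\Oc_Y^p$ is central in it.

\begin{defn}
Let $\g\subset T_Y$ be a coherent subsheaf. We denote by $\Dc(\g)\subset\Ec$ the sheaf of subrings generated by $\Oc_Y$ and $\g$. The sheaf $\g$ is \emph{closed} if $T_Y\cap\Dc(\g)=\g$.
\end{defn}

The sheaf $\Dc(\g)$ is the sum of the images in $\Ec$ of the tensor powers of $\Oc_Y+\g$ over $\Oc_Y^p$. It is therefore coherent.

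Let $L/K$ be a finite separable extension. Then $L/KL^p$ is both separable and purely inseparable, so $L=KL^p$. Since $[L^p:K^p]=[L:K]$, multiplication gives an isomorphism
\begin{equation}\label{tensor}
K\otimes_{K^p}L^p\cong L .
\end{equation}
Thus $P\mapsto P\otimes1$ is a ring homomorphism $\End_{K^p}(K)\to\End_{L^p}(L)$. It takes multiplication by $f\in K$ to multiplication by $f$, and it takes a derivation of $K$ to its unique extension to $L$. We let $\Ec$ act on $L$ in this way.

\subsection{Closed sheaves}

\begin{prop}\label{necessary}
Let $\pi:X\to Y$ be a generically \'etale morphism and $J$ a nonzero coherent fractional ideal. Then $T^\pi_Y$ and $T_Y(J)$ are coherent, of full rank, and closed.
\end{prop}

\begin{proof}
Let $\Spec A\subset Y$ be open. Cover its preimage by finitely many affine open sets $\Spec B_j$, and choose finitely many generators $c_{jl}$ of each $A$-algebra $B_j$. A derivation of $A$ is liftable exactly when it lies in the kernel of the $A$-linear map
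\[
\Der(A)\to\bigoplus_{j,l}L/B_j,\qquad \partial\mapsto(\partial(c_{jl}))_{j,l}.
\]
This description is compatible with localisation. The target is torsion because $KB_j=L$. Hence $T^\pi_Y$ is coherent and of full rank.

Functions and liftable derivations preserve the local rings of $X$ over their domain of definition. Since $P\mapsto P\otimes1$ is a ring homomorphism, so do all sections of $\Dc(T^\pi_Y)$. A derivation in $\Dc(T^\pi_Y)$ is therefore liftable.

The same argument applies to $T_Y(J)$, with local generators of $J$ in place of the $c_{jl}$ and $K/J$ in place of $L/B_j$.
\end{proof}

\begin{prop}\label{reflexive}
A closed sheaf is restricted. If $Y$ is normal, then a restricted reflexive subsheaf $\g\subset T_Y$ of full rank is closed.
\end{prop}

\begin{proof}
Brackets and $p$-th powers of sections of $\g$ are derivations that lie in $\Dc(\g)$. This gives the first assertion.

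For the second, a reflexive sheaf is the intersection of its stalks at points of height $1$, so we may work over a discrete valuation ring $A=\Oc_{Y,\eta}$. Let $\partial_1,\dots,\partial_d$ be a basis of $\g_\eta$. We have
\[
\partial_ia=a\partial_i+\partial_i(a),\qquad [\partial_i,\partial_j]\in\g_\eta,\qquad \partial_i^p\in\g_\eta .
\]
By induction on the length of a word, $\Dc(\g)_\eta$ is spanned over $A$ by the $p^d$ monomials $\partial_1^{\alpha_1}\cdots\partial_d^{\alpha_d}$ with $0\leq\alpha_i<p$. The ring $\End_{K^p}(K)$ has dimension $p^d$ over $K$ and is generated by $K$ and $\Der(K)$ \cite{J}. So these monomials form a $K$-basis of it. A derivation in $\Dc(\g)_\eta$ is both a $K$-linear combination of the $\partial_i$ and an $A$-linear combination of the monomials. Comparing coefficients shows that it lies in $\g_\eta$.
\end{proof}

Example~\ref{notclosed} shows that reflexivity cannot be dropped.

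\section{Realisation of closed sheaves}\label{sec2}

In this section $\g\subset T_Y$ is a closed coherent subsheaf of full rank. We put $\Dc=\Dc(\g)$ and $Z=\supp T_Y/\g$.

We use the Artin--Rees lemma in the following form.
\begin{quote}
(AR)\quad If $G\subset N$ are coherent sheaves and $G$ is supported in the closed set $W$, then $G\cap I_W^mN=0$ for $m\gg0$.
\end{quote}
Since $Y$ is quasi-projective, each nonzero coherent ideal contains an invertible ideal $\af$. The power $\af^p$ is locally generated by a $p$-th power, and \emph{local generators of such ideals are always chosen to be $p$-th powers}. They commute with $\Ec$.

\subsection{Finite morphisms}

\begin{thm}\label{finite}
There is a finite generically \'etale morphism $\pi:X\to Y$ such that $T^\pi_Y=\g$.
\end{thm}

\begin{proof}
Since $d\geq1$, there is a finite separable extension $L/K$ of degree $>r$. Choose $z_1,\dots,z_r\in L^p$ such that $1,z_1,\dots,z_r$ are linearly independent over $K^p$. By \eqref{tensor} they are linearly independent over $K$. Put $\zeta=\sum b_iz_i$. For $P\in\End_{K^p}(K)$ we have $P(\zeta)=\sum P(b_i)z_i$, so
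\begin{equation}\label{faithful}
P(\zeta)\in K\quad\Longrightarrow\quad P=0 .
\end{equation}

Let $B_0$ be the integral closure of $\Oc_Y$ in $L$, and let $B\subset B_0$ be the $\Oc_Y$-algebra generated by the $p$-th powers of the sections of $B_0$. It is coherent and stable under $\Ec$, and $KB=L$. Choose an invertible ideal $\af$ with $\af^p\zeta\subset B$, and put
\[
M=\af^p\Dc\zeta,\qquad N=B/\bigl((B\cap K)+M\bigr).
\]
If $a$ is a local generator of $\af^p$, then locally $M=\Dc(a\zeta)$. So $M$ is a coherent submodule of $B$ that is stable under $\g$. Consider the $\Oc_Y$-linear map
\[
\af^p\otimes T_Y\to N,\qquad a\otimes\partial\mapsto a\,\partial(\zeta)=\partial(a\zeta).
\]
If $a\otimes\partial$ lies in the kernel, then locally $(\partial-P)(\zeta)\in K$ for some $P\in\Dc$. By \eqref{faithful} we get $\partial=P$, and so $\partial\in\g$ because $\g$ is closed. The kernel is thus $\af^p\otimes\g$, and the image $G$ is supported in $Z$.

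By (AR) there is an $m$ with $G\cap I_Z^mN=0$. Choose an invertible ideal $\cf\subset I_Z^m$ and put
\[
C=\Oc_Y+\cf^pM+\cf^{2p}B\subset B .
\]
This is a coherent subalgebra with $KC=L$. Hence $\pi:X=\Spec C\to Y$ is a finite generically \'etale morphism of varieties. Each of the three terms is stable under $\g$, so $\g\subset T^\pi_Y$.

Conversely, let $\partial$ be a germ of a liftable derivation, and let $c$ be a local generator of $\cf^p$. Since $ca\zeta\in C$, we have $c\,\partial(a\zeta)\in C$. Dividing by $c$ gives
\[
\partial(a\zeta)=f+\mu+c\beta,\qquad f\in K,\quad \mu\in M,\quad \beta\in B .
\]
Here $f\in B\cap K$, because the other three terms lie in $B$. The class of $\partial(a\zeta)$ in $N$ therefore lies in $G\cap I_Z^mN=0$, and $\partial\in\g$.
\end{proof}

\subsection{Conditions in codimension two}

For birational morphisms the $z_i$ must be chosen in $K^p$, so they cannot be linearly independent over $K$. The powers of a quotient of two elements that form a regular sequence are independent modulo those elements, and this is enough.

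\begin{lemma}\label{key}
Assume that $Y$ is normal. Let $\g\subset\hf\subset T_Y$ be coherent, with $\hf/\g$ supported in a closed set $W$ of codimension $\geq2$. There are an invertible ideal $\af$ and an element $\zeta\in K$ such that the $\g$-stable coherent subsheaf $M=\af^p\Dc\zeta\subset K$ has the following property. If $y\in Y$, if $a$ generates $\af^p$ at $y$, and if $\partial\in\hf_y$ satisfies
\[
\partial(a\zeta)\in\Oc_{Y,y}[M_y],
\]
then $\partial\in\g_y$.
\end{lemma}

\begin{proof}
Choose an invertible ideal $\af$ with $\af^pb_i\subset\Oc_Y$ for all $i$, and put
\[
M_0=\af^p\Dc\cdot(b_1,\dots,b_r)\subset\Oc_Y^{\oplus r}.
\]
An element of $\Ec$ is determined by its values on the $b_i$, and $\g$ is closed. So the map
\[
\af^p\otimes\hf/\g\to N=\Oc_Y^{\oplus r}/M_0,\qquad a\otimes\partial\mapsto(\partial(ab_1),\dots,\partial(ab_r)),
\]
is injective. By (AR) its image meets $I_W^mN$ trivially for some $m\geq1$.

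Let $H$ be an ample line bundle, and choose a nonzero section $s$ of $I_W^m\otimes H^e$ for some $e>0$. The generic points of the divisor of $s$ lie outside $W$. By homogeneous prime avoidance there is a nonzero section $t$ of some $I_W^m\otimes H^{e'}$, $e'>0$, that vanishes at none of them. After replacing $s$ and $t$ by powers we may assume $e=e'$. Put
\[
u=(s/t)^p\in K^p,\qquad \zeta=\sum_{i=1}^rb_iu^{r+i}.
\]
Then $M$ consists of the sums $\sum_i\mu_iu^{r+i}$ with $(\mu_1,\dots,\mu_r)\in M_0$.

There is nothing to prove for $y\notin W$. Let $y\in W$ and $A=\Oc_{Y,y}$. Trivialise $H$ at $y$, and let $\sigma,\tau\in A$ be the $p$-th powers of $s$ and $t$. The ideal $\qf=(\sigma,\tau)$ lies in $I_W^mA$ and has height $2$. Since $A$ is normal, $\sigma,\tau$ is a regular sequence. The kernel of $A[U]\to K$, $U\mapsto u=\sigma/\tau$, is therefore generated by $\tau U-\sigma$. In particular, \emph{a polynomial over $A$ that vanishes at $u$ has all its coefficients in $\qf$}.

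A product of two or more elements of $M_y$ lies in $u^{2r+2}A[u]$. The hypothesis thus gives
\[
\sum_{i=1}^r\partial(ab_i)u^{r+i}=a_0+\sum_{i=1}^r\mu_iu^{r+i}+u^{2r+2}g(u),
\]
with $a_0\in A$, $(\mu_i)\in M_{0,y}$ and $g\in A[U]$. Comparing the coefficients in degrees $r+1,\dots,2r$, we get $\partial(ab_i)-\mu_i\in\qf$ for all $i$. So the image of $a\otimes\partial$ lies in $I_W^mN_y$ and is zero. Hence $\partial\in\g_y$.
\end{proof}

\begin{thm}\label{birational}
If $Y$ is normal and $Z$ has codimension $\geq2$, then $\g=T^\pi_Y$ for the blow-up $\pi$ of a coherent fractional ideal.
\end{thm}

\begin{proof}
Apply Lemma~\ref{key} with $\hf=T_Y$ and $W=Z$, and let $\pi:X\to Y$ be the blow-up of $I=\Oc_Y+M$. The sheaf $\g$ preserves $I$. By the quotient rule it preserves each chart $\Oc_Y[I/f]$, $0\neq f\in I$, so $\g\subset T^\pi_Y$. The chart for $f=1$ is $\Spec\Oc_Y[M]$. A liftable derivation preserves this algebra, which locally contains $a\zeta$. By the lemma it belongs to $\g$.
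\end{proof}

\begin{thm}\label{ideal}
Assume that $Y$ is normal and that $\g_\eta=T_{Y,\eta}(\mf_\eta)$ at each point $\eta\in Z$ of height $1$. Let $Z_1$ be a proper closed subset of $Y$ containing $Z$. Then $\g=T_Y(J)$ for a coherent ideal $J$ with zero set $Z_1$.
\end{thm}

\begin{proof}
At a point $\eta$ of height $1$ we have
\begin{equation}\label{dvr}
T_{Y,\eta}(\mf_\eta^j)=
\begin{cases}
T_{Y,\eta}&\text{if }p\mid j,\\
T_{Y,\eta}(\mf_\eta)&\text{if }p\nmid j .
\end{cases}
\end{equation}
Let $D$ be the sum of the prime divisors in $Z$, and $D'$ the sum of the other prime divisors in $Z_1$. Put $\df=\Oc_Y(-D-pD')$ and $\hf=T_Y(\df)$. Since $\df$ is divisorial, a derivation preserves $\df$ if it does so at all points of height $1$. By \eqref{dvr}, $\g\subset\hf$ and the two sheaves agree in codimension $1$.

Let $W$ be the union of $\supp\hf/\g$ and the components of $Z_1$ of codimension $\geq2$. Then $W$ has codimension $\geq2$, and $Z_1=D\cup D'\cup W$. Take $\af$, $\zeta$ and $M$ from Lemma~\ref{key}. Choose an invertible ideal $\cf$ such that
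\[
J_0=\cf^pM\subset\df\cap I_W .
\]
The ideal $J_0$ is stable under $\g$. Let $a$ and $c$ be local generators of $\af^p$ and $\cf^p$, so that $ca\zeta\in J_0$. If $\partial\in\hf$ and $\partial(ca\zeta)\in J_0$, then $\partial(a\zeta)\in M$, and $\partial\in\g$ by the lemma. Hence
\[
(\cf\af)^p\otimes\hf/\g\to\Oc_Y/J_0,\qquad ca\otimes\partial\mapsto\partial(ca\zeta),
\]
is injective. By (AR) there is a power $q\geq p$ of $p$ such that its image meets $I_W^q(\Oc_Y/J_0)$ trivially. Put
\[
J=J_0+\df\,I_W^{[q]} .
\]
Then $J\subset I_W$, and $J=\df$ outside $W$. So the zero set of $J$ is $Z_1$. Both summands are stable under $\g$, and thus $\g\subset T_Y(J)$.

Conversely, let $\partial\in T_Y(J)$. Since $J$ and $\df$ agree in codimension $1$, we have $\partial\in\hf$. Moreover $\partial(ca\zeta)\in J\subset J_0+I_W^q$. By the choice of $q$ this gives $\partial\in\g$.
\end{proof}

\subsection{Proof of the classification theorem}

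\begin{proof}[Proof of Theorem~\ref{main}]
In all three parts, $\g$ must be closed by Proposition~\ref{necessary}. A proper birational morphism onto a normal variety is an isomorphism over all points of height $1$. This gives the condition on $Z$ in \ref{R2}. The condition in \ref{R3} is necessary by \eqref{dvr}. The conditions are sufficient by Theorems~\ref{finite}, \ref{birational} and~\ref{ideal}.
\end{proof}

\begin{cor}\label{purity}
Let $\pi:X\to Y$ be generically \'etale, with $Y$ normal. Let $D_\pi\subset Y$ be a proper closed subset outside which all derivations are liftable, for instance the discriminant. Then $(*)$ holds for an ideal $J$ with zero set $D_\pi$ if and only if, at each point $\eta$ of height $1$, the stalk $T^\pi_{Y,\eta}$ equals $T_{Y,\eta}$ or $T_{Y,\eta}(\mf_\eta)$.
\end{cor}

\begin{proof}
Combine Proposition~\ref{necessary} and \ref{R3}.
\end{proof}

\begin{cor}
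Let $Y$ be normal. A reflexive subsheaf of $T_Y$ of full rank is the sheaf of liftable derivations of a finite generically \'etale morphism if and only if it is restricted.
\end{cor}

\begin{proof}
Combine Proposition~\ref{reflexive} and \ref{R1}.
\end{proof}

\section{Blow-ups}

\subsection{Ratliff--Rush ideals}

Let $Y/S$ be an integral Noetherian scheme of any characteristic. Let $I\subset K$ be a nonzero coherent fractional ideal and $\pi:X\to Y$ its blow-up. Over an open set $\Spec A\subset Y$ the scheme $X$ is covered by the spectra of the rings $B_f=A[I/f]$, where $f$ runs through a finite set of nonzero generators of $I$. For $n\geq1$ put
\[
I_n=\pi_*(I^n\Oc_X),\qquad\text{so that locally }I_n=\bigcap_ff^nB_f .
\]
An element $g\in K$ lies in this intersection exactly when $gI^j\subset I^{n+j}$ for $j\gg0$. Thus $I_n$ is the Ratliff--Rush ideal $\widehat{I^n}$. We have $I_n=I^n$ for $n\gg0$, since the Rees algebra agrees in high degrees with the ring of sections of the twisting sheaves on its $\Proj$ \cite[\S2.3]{EGA3}.

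Let $\partial$ be liftable. Where two charts overlap, $f/g$ is a unit, so
\[
\frac{\partial(f)}f-\frac{\partial(g)}g=\frac{\partial(f/g)}{f/g}
\]
is regular. The classes of the $\partial(f)/f$ therefore glue, and we get an $\Oc_Y$-linear map
\[
\theta:T^\pi_{Y/S}\to\pi_*(K/\Oc_X).
\]

\begin{thm}\label{theta}
For each $n\geq1$ we have $T_{Y/S}(\widehat{I^n})=\Ker(n\theta)\subset T^\pi_{Y/S}$.
\end{thm}

\begin{proof}
Suppose that $\partial$ preserves $I_n$. Since $I/f\subset I_n/f^n\subset B_f$, the $A$-algebra $B_f$ is generated by $I_n/f^n$. For $g\in I_n$,
\[
\partial\Bigl(\frac g{f^n}\Bigr)=\frac{\partial(g)}{f^n}-\frac g{f^n}\cdot\frac{\partial(f^n)}{f^n}\in B_f .
\]
So $\partial$ is liftable. Also $n\,\partial(f)/f=\partial(f^n)/f^n\in B_f$, so $n\theta(\partial)=0$.

Conversely, if $\partial$ is liftable and $n\theta(\partial)=0$, then $\partial$ preserves each $f^nB_f$. It therefore preserves their intersection $I_n$.
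\end{proof}

In characteristic $p$ we have $n\theta=0$ whenever $p\mid n$. This proves \ref{B1}. For $n\gg0$ prime to $p$ the theorem gives $T_{Y/S}(I^n)=T_{Y/S}(\hat I)$, and the same holds for all $n\gg0$ if $Y$ is a $\mathbf Q$-scheme.

\subsection{Characteristic zero}

Let $k$ be a field of characteristic $0$. Put $Y=\Spec k[x,y]$, $\mf=(x,y)$ and
\[
h=x\partial_x-y\partial_y,\qquad E=x\partial_x+y\partial_y .
\]

\begin{lemma}\label{monomial}
Let $J$ be a nonzero coherent fractional ideal such that $T_Y(J)$ contains $h$ and equals $T_Y$ outside the origin. Then $E\in T_Y(J)$.
\end{lemma}

\begin{proof}
In characteristic $0$, a nonzero coherent fractional ideal on a smooth variety that is stable under all vector fields is trivial. So $J=\Oc_Y$ outside the origin, and $\mf^n\subset J\subset k[x,y]$ for some $n$. As $h$ acts semisimply on $k[x,y]$, the ideal $J$ is spanned by eigenvectors of $h$. An eigenvector has the form $x^iy^j\varphi(xy)$ with $\varphi(0)\neq0$, and $\varphi(xy)$ is a unit modulo $\mf^n$. Hence $J$ is a monomial ideal, and $E$ preserves it.
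\end{proof}

\begin{proof}[Proof of \ref{B2}]
By Lemma~\ref{monomial} it suffices to find a blow-up of an $\mf$-primary ideal to which $h$ lifts and $E$ does not.

Let $\rho:\tilde X\to Y$ be obtained by blowing up the origin, and then the two points where the exceptional curve meets the strict transforms of the axes. The smooth toric surface $\tilde X$ has charts with coordinates
\[
(x,u),\quad u=y/x^2,\qquad\text{and}\qquad(v,w),\quad v=y^2/x,\quad w=x/y .
\]
Let $P$ and $Q$ be the origins of these charts. Both $h$ and $E$ are regular on $\tilde X$, and
\begin{align*}
h&=x\partial_x-3u\partial_u,& E&=x\partial_x-u\partial_u&&\text{at }P,\\
h&=-3v\partial_v+2w\partial_w,& E&=v\partial_v&&\text{at }Q .
\end{align*}

Identify the closed subschemes $V(x,u^2)$ at $P$ and $V(w,v^2)$ at $Q$ by $u\mapsto v$. Every finite subset of $\tilde X$ lies in an affine open set, so the push-out exists as a scheme \cite[Th.~5.4]{F}. It is a variety $X$, and the finite morphism $\tilde X\to X$ is an isomorphism outside the common image $o$ of $P$ and $Q$. The local ring at $o$ is
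\[
\Oc_{X,o}=\{f\in\Oc_{\tilde X,P}\cap\Oc_{\tilde X,Q}\ :\ f(P)=f(Q),\ \partial_uf(P)=\partial_vf(Q)\}.
\]
The functions $x$ and $y$ vanish on both subschemes, since $y=ux^2$ at $P$ and $x=vw^2$, $y=vw$ at $Q$. So $\rho$ factors through a proper birational morphism $\pi:X\to Y$, which is an isomorphism outside the origin.

For $f\in\Oc_{X,o}$ put $\lambda=\partial_uf(P)=\partial_vf(Q)$. The functions $h(f)$ and $E(f)$ vanish at $P$ and $Q$, and
\[
\partial_uh(f)(P)=\partial_vh(f)(Q)=-3\lambda,\qquad \partial_uE(f)(P)=-\lambda,\qquad\partial_vE(f)(Q)=\lambda .
\]
Thus $h$ lifts to $X$. By the Chinese remainder theorem there is an $f$ with $\lambda=1$, so $E$ does not lift.

It remains to see that $\pi$ is a blow-up. Let $\Delta$ be an effective exceptional divisor on $\tilde X$ such that $-\Delta$ is $\rho$-ample. Choose $g\in K$ that generates $\Oc_{\tilde X}(-\Delta)$ at both $P$ and $Q$. Let $\Lc\subset K$ be the invertible sheaf on $X$ that equals $g\Oc_X$ near $o$ and $\Oc_{\tilde X}(-\Delta)$ outside $o$. Its pull-back under the finite surjection $\tilde X\to X$ is $\rho$-ample, so $\Lc$ is $\pi$-ample \cite[Prop.~2.6.2]{EGA3}. For sufficiently divisible $n$ the algebra $\bigoplus_j\pi_*\Lc^{nj}$ is generated in degree $1$ over $\pi_*\Oc_X=\Oc_Y$, and its $\Proj$ is $X$. Hence $X$ is the blow-up of $\pi_*\Lc^n$, which is an $\mf$-primary ideal.
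\end{proof}

\subsection{Examples}

\begin{example}
Let $I=(x^{10},x^8y,xy^4,y^5)\subset\mathbf Q[x,y]$. In \cite{K} it is left open whether $x^3\partial_y$ and $x^4\partial_y$ lift to the blow-up of $I$. Since $(x^8y)^4=x(x^{10})^3(xy^4)$, the blow-up is covered by the charts at $x^{10}$, $xy^4$ and $y^5$. Their rings are
\[
\mathbf Q\Bigl[x,\frac y{x^2},\frac{y^4}{x^9}\Bigr],\qquad
B=\mathbf Q\Bigl[x,\frac yx,\frac{x^7}{y^3},\frac{x^9}{y^4}\Bigr],\qquad
\mathbf Q\Bigl[y,\frac xy\Bigr].
\]
The derivation $x^4\partial_y$ preserves all three. The only point that is not immediate is the identity $x^{13}/y^5=(x^7/y^3)^2(y/x)$.

The generators of $B$ have total degrees $1,0,4,5$. A monomial of degree $7$ in $B$ therefore involves at most one of the last two, and so $x^{12}/y^5\notin B$. Since $x^3\partial_y(x^9/y^4)=-4x^{12}/y^5$, the derivation $x^3\partial_y$ does not lift. In the same way $x^4/y\notin B$, so $\theta(x^4\partial_y)\neq0$. By Theorem~\ref{theta}, $x^4\partial_y$ is liftable but preserves no power of $I$.
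\end{example}

\begin{example}
On the affine plane let $\g=\Sl_2+\mf^2T_Y$. This is the sheaf of vector fields that vanish at the origin and whose linear part has trace zero. In characteristic $0$ it is not of the form $T_Y(J)$, by Lemma~\ref{monomial}. In characteristic $p$ it equals $T_Y(J)$ for
\[
J=(f)+J',\qquad f=y^p+x^p(xy)^{p-1},\qquad J'=(xy^p,\ y^{p+1},\ x^{2p}).
\]
To see this, note that $\mf f\subset J'$. So $J/J'=kf$, and neither term of $f$ lies in $J$. A derivation $\partial$ that preserves $J$ has $y^p\partial(x),\,y^p\partial(y)\in J$, so it vanishes at the origin. A derivation that vanishes at the origin preserves $J'$ and satisfies
\[
\partial(f)\equiv-\tr(\partial)\,x^p(xy)^{p-1}\pmod{J'},
\]
where $\tr(\partial)$ is the trace of its linear part. Thus it preserves $J$ exactly when $\tr(\partial)=0$.
\end{example}

\begin{example}\label{notclosed}
We give a restricted sheaf of full rank that is not closed. Let $p\geq5$ and $Y=\mathbf A^3\times\mathbf A^3$, and let $\mf$ be the ideal of the origin. Let $E_1,E_2$ be the Euler fields of the two factors. Choose $c\in\mathbf F_p\setminus\{0,1,-1\}$ and put
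\[
\hf=\Sl_3\oplus\Sl_3\oplus k(E_1+cE_2),\qquad\g=\hf+\mf^2T_Y .
\]
Then $\g$ is restricted and $E_1\notin\g$. We show that $E_1\in\Dc(\g)$.

For $0\leq i\leq3(p-1)$ let $V^i$ be the part of degree $i$ of $k[x_1,x_2,x_3]/(x_1^p,x_2^p,x_3^p)$. Its monomials have distinct $\Sl_3$-weights, because $p\neq3$, and they are connected by the operators $x_a\partial_{x_b}$. So $V^i$ is an absolutely simple $\Sl_3$-module. Its highest weight vector is the monomial of degree $i$ among
\[
x_1^j,\qquad x_1^{p-1}x_2^j,\qquad x_1^{p-1}x_2^{p-1}x_3^j\qquad(0\leq j\leq p-1).
\]
These have the weights $(j,0)$, $(p-1-j,j)$ and $(0,p-1-j)$. Hence $V^i\cong V^{i'}$ only if $i=i'$ or $\{i,i'\}=\{0,3(p-1)\}$.

For $j\in\mathbf F_p$ let $R_j\subset\Gamma(Y,\Oc_Y)$ be the $j$-eigenspace of $E_1$. Its composition factors as an $\hf$-module are modules $V^{i_1}\otimes V^{i_2}$ with $i_1\equiv j\pmod p$. On such a factor $E_1+cE_2$ acts by $i_1+ci_2$. Suppose that two different eigenspaces had isomorphic factors. Modulo $p$, the indices $i_1$ would differ by $\pm3$ and the indices $i_2$ by $0$ or $\pm3$. This is incompatible with equal values of $i_1+ci_2$, by the choice of $c$.

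The algebra $\Lambda$ of operators generated by $\hf$ is finite-dimensional, and by the above the annihilators of the $R_j$ in $\Lambda$ are pairwise comaximal. So some element of $\Lambda$ acts by $j$ on each $R_j$, which means that $E_1\in\Lambda\subset\Dc(\g)$. By Proposition~\ref{necessary}, $E_1$ lifts along every generically \'etale morphism along which all sections of $\g$ lift.
\end{example}

\end{document}
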